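\documentclass[12pt]{article}
\usepackage[a4paper,total={7in,9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\LL{\mathcal{L}}
\def\M{\mathcal{M}}
\def\S{\mathcal{S}}
\def\U{\mathcal{U}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\La}{La}
\DeclareMathOperator{\forb}{forb}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Sharp enumeration and typical structure of $P$-free set systems for tree posets $P$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a tree poset of height $k$ and let $N=\binom{n}{\lfloor n/2\rfloor}$. We prove that $2^{[n]}$ contains $2^{(k-1+O(1/n))N}$ set systems that are $P$-free. The error term is best possible, and for forks and batons we determine it asymptotically. We also describe a typical $P$-free set system: it essentially lies on $k-1$ layers near the middle of the Boolean lattice, whose heights depend on a bounded number of coordinates. For some trees these layers are provably not levels. The proof replaces containers with an entropy argument in which the set system is revealed in a random order.\\

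\noindent\textbf{Keywords} Set System, Tree Poset, Forbidden Subposet, Typical Structure, Entropy, Junta
\end{abstract}

\section{Introduction}

A set system $\F\subseteq 2^{[n]}$ \textit{contains} a finite poset $P$ if some injection $\pi:P\to\F$ satisfies $\pi(x)\subseteq\pi(y)$ whenever $x\le y$. Otherwise $\F$ is \textit{$P$-free}. The \textit{height} of $P$ is the largest size of a chain in $P$, and $P$ is a \textit{tree poset} when its Hasse diagram is a tree. We write $\La(n,P)$ for the largest size of a $P$-free set system in $2^{[n]}$ and $\forb(n,P)$ for the number of such set systems. Throughout, $N=\binom{n}{\lfloor n/2\rfloor}$, logarithms are to base $2$, and $\Sigma(n,j)$ is the total size of the $j$ largest levels of $2^{[n]}$.

The study of $\La(n,P)$ goes back to Katona and Tarj\'an \cite{KT}. For trees, the basic result is due to Bukh.

\begin{thm}\cite{Bukh}\label{thm:bukh}
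If $P$ is a tree poset of height $k$, then $\La(n,P)=(k-1+O(1/n))N$.
\end{thm}

The term of order $N/n$ is the first in which trees of equal height differ, and it has received much attention \cite{DK,GL,KT}. For the \textit{fork}, which has one element below $b$ others, Zhan, Lu and Zhao \cite{ZLZ} recently showed that it is $(2(b-1)+o(1))N/n$. This matches an upper bound of De Bonis and Katona \cite{DK}.

Taking subfamilies shows that $\log\forb(n,P)\ge\La(n,P)$. Balogh, Garcia and Wigal proved that this is tight to first order, confirming for trees a conjecture of Gerbner, Nagy, Patk\'os and Vizer \cite{GNPV}.

\begin{thm}\cite{BGW}\label{thm:BGW}
If $P$ is a tree poset of height $k$, then $\log\forb(n,P)=(k-1+o(1))N$.
\end{thm}

Jiang, Longbrake, Spiro and Yepremyan \cite{JLSY} independently proved this together with its induced version. See \cite{ALS,JLY} for counting results on other posets. These proofs use containers and do not reach the scale $N/n$. In \cite{BGW}, for example, specifying a container is charged $O(N\log\log n/\log n)$ bits.

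First-order estimates say little about what a $P$-free set system looks like, since any $k-1$ levels within distance $o(\sqrt n)$ of the middle already have $2^{(k-1+o(1))N}$ subfamilies. Much more is known for antichains. There, Kleitman and Markowsky \cite{KM} obtained the error term $O(N\log n/n)$, which Kahn \cite{Kahn} reproved using entropy, and Korshunov \cite{Korshunov} found the asymptotic number and the typical structure.

Our first result gives the optimal error term for every tree.

\begin{thm}\label{thm:main}
If $P$ is a tree poset of height $k\ge2$, then
\[
\forb(n,P)=2^{(k-1+O(1/n))N}.
\]
\end{thm}

For a classical class of trees we find the second term itself. The \textit{baton} $P_k(a,b)$ arises from a chain of $k$ elements by replacing its bottom with an antichain of size $a$ and its top with an antichain of size $b$. Thus $P_2(1,b)$ is a fork, $P_3(1,2)$ is the $Y$ poset and $P_3(2,2)$ is the $X$ poset.

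\begin{thm}\label{thm:baton}
Let $a,b\ge1$ and $P=P_k(a,b)$, where either $k\ge3$, or $k=2$ and $a=1$. Then both $\log\forb(n,P)$ and $\La(n,P)$ are equal to
\[
\Sigma(n,k-1)+\bigl(2(a+b-2)+o(1)\bigr)\frac Nn.
\]
\end{thm}

For forks, the statement about $\La(n,P)$ is the theorem of \cite{ZLZ}. For $k\ge3$, Griggs and Lu \cite{GL} had placed the coefficient for $\La(n,P)$ between $\max\{a,b\}-1$ and $2k(a+b-2)$. The main content of Theorem~\ref{thm:baton} is the upper bound on $\forb(n,P)$.

This precision allows us to prove an analogue of the Erd\H{o}s--Kleitman--Rothschild theorem \cite{EKR} that almost all triangle-free graphs are bipartite.

\begin{defi}
A \emph{$C$-layer} is a set system $\{X\subseteq[n]:|X|=g(X\cap T)\}$, where $T\subseteq[n]$ has at most $C$ elements and $g$ maps $2^T$ to the integers in $[n/2-C,n/2+C]$. Given $k$, a set system $\F$ is \emph{$(\varepsilon,C)$-structured} if $\bigl||\F|-(k-1)N/2\bigr|\le\varepsilon N$ and all but at most $\varepsilon N$ members of $\F$ lie in a union of $k-1$ $C$-layers.
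\end{defi}

\begin{thm}\label{thm:structure}
Let $P$ be a tree poset of height $k\ge2$ and let $\varepsilon,K>0$. There is a constant $C$ such that, for large $n$, at most $2^{(k-1-K/n)N}$ of the $P$-free set systems in $2^{[n]}$ are not $(\varepsilon,C)$-structured. In particular, for some $C=C(P,\varepsilon)$, almost all $P$-free set systems are $(\varepsilon,C)$-structured.
\end{thm}

One might expect the layers to be the $k-1$ middle levels. Whether this is so depends on the tree. A \textit{zigzag} is a poset of height two whose Hasse diagram is a path.

\begin{thm}\label{thm:flat}
\begin{enumerate}[(i)]
\item Let $P$ be as in Theorem~\ref{thm:baton}, and let $n+k$ be even, so that the $k-1$ middle levels are unique. Then almost all $P$-free set systems have $o(N)$ members outside these levels.
\item For every sufficiently long zigzag $P$ there is an $\varepsilon>0$ such that almost all $P$-free set systems have more than $\varepsilon N$ members outside each single level.
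\end{enumerate}
\end{thm}

As in \cite{BGW,Bukh}, the results pass to suitable subposets of trees, such as the butterfly.

\begin{cor}
Suppose that $P$ is contained in a tree poset $Q$ of height $k\ge2$, and that every union of $k-1$ consecutive levels is $P$-free. Then the conclusions of Theorems~\ref{thm:main} and~\ref{thm:structure} hold for $P$.
\end{cor}

\begin{proof}
Every $P$-free set system is $Q$-free, and $\log\forb(n,P)\ge\Sigma(n,k-1)=(k-1)N-O(N/n)$.
\end{proof}

Two questions remain open. We do not know whether $\log\forb(n,P)=\La(n,P)+o(N/n)$ holds for every tree poset, and our argument does not cover induced copies.

The paper is organized as follows. In Section~\ref{sec:prel} we split a $P$-free set system into $k-1$ sparse parts, prove our main entropy estimate, Lemma~\ref{lem:main}, and collect the facts about layers that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, Theorem~\ref{thm:baton} in Section~\ref{sec:baton}, and the two structural theorems in Section~\ref{sec:structure}.

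\section{Preliminaries}\label{sec:prel}

We always assume that $n$ is large. Implicit constants and $o(\cdot)$ terms may depend on the fixed parameters, but not on the set systems or distributions under consideration. Let
\[
\B=\{X\subseteq[n]:\bigl||X|-n/2\bigr|\le n^{2/3}\}.
\]
By Chernoff's inequality, only $o(N/n)$ sets lie outside $\B$. Sums over sets range over $\B$ unless stated otherwise. We write $X\lessdot Y$, and call $X$ and $Y$ \textit{adjacent}, if $X\subseteq Y$ and $|Y\setminus X|=1$. We also write $x_+=\max\{x,0\}$.

A set system is \textit{$r$-sparse} if each of its subfamilies $\G$ has at most $r|\G|$ comparable pairs. The following cleaning argument is in the spirit of those in \cite{Bukh,GL,JLSY}.

\begin{lemma}\label{lem:split}
Let $P$ be a tree poset of height $k\ge2$ with $t$ elements. Every $P$-free set system $\F$ can be partitioned into $k-1$ parts that are $2t$-sparse.
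\end{lemma}

\begin{proof}
Start with all pairs $(X,i)\in\F\times[k]$. As long as possible, delete a pair $(X,i)$ for one of the following reasons, and record the reason.
\begin{itemize}
\item[(U)] We have $i<k$, and fewer than $t$ pairs $(Y,i+1)$ with $Y\supsetneq X$ remain.
\item[(D)] We have $i>1$, and fewer than $t$ pairs $(Y,i-1)$ with $Y\subsetneq X$ remain.
\end{itemize}

Suppose that some pair survives. If $(X,i)$ survives and $j>i$, then at least $t$ pairs $(Y,j)$ with $Y\supsetneq X$ survive, and symmetrically for $j<i$. For $x\in P$, let $\rho(x)\in[k]$ be the largest size of a chain with top $x$. Order $P$ so that every element after the first has exactly one earlier neighbor in the Hasse diagram. In this order, we can map each $x$ to an unused set $X$ such that $(X,\rho(x))$ survives and the relation to the earlier neighbor is respected. This gives a copy of $P$, a contradiction.

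So all pairs are deleted. For each $X$, the pair $(X,1)$ has reason (U) and $(X,k)$ has reason (D). Choose $i\in[k-1]$ such that $(X,i)$ has reason (U) and $(X,i+1)$ has reason (D), and put $X$ in part $i$. If $X\subsetneq Y$ lie in part $i$, charge this pair to $X$ if $(X,i)$ was deleted before $(Y,i+1)$, and to $Y$ otherwise. Each set receives fewer than $2t$ charges, so each part is $2t$-sparse.
\end{proof}

\subsection{Chain tools}

Let $\C$ be a uniformly random maximal chain of $2^{[n]}$. For $X\subsetneq Y$ in $\B$ define
\[
w_X=\min\Bigl\{\frac{N}{\binom n{|X|}},\,2\Bigr\},\qquad
\theta_X=\frac{w_X}{N}\binom n{|X|},\qquad
\omega_{XY}=N\theta_X\theta_Y\,\P(X,Y\in\C).
\]
Then $1\le w_X\le 2$, $\theta_X\le1$ and $\omega_{XY}\le w_X/\binom{n-|X|}{|Y\setminus X|}$. Hence
\begin{equation}\label{eq:omega}
\omega_{XY}\le\frac{(2+o(1))w_X}{n}\ \text{ if }X\lessdot Y,\qquad
\omega_{XY}=O(n^{-2})\ \text{ otherwise},\qquad
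\sum_{X\subsetneq Y}\omega_{XY}\le 2n2^n.
\end{equation}
For $u:\B\to[0,1]$, put
\[
\Pi(u)=\sum_{X\subsetneq Y}\omega_{XY}u_Xu_Y,\qquad
\Delta(u)=N-\sum_Xu_X+2\Pi(u),\qquad
Z=\sum_{X\in\C\cap\B}\theta_Xu_X.
\]

\begin{lemma}\label{lem:chain}
For every $u:\B\to[0,1]$ the following hold.
\begin{enumerate}[(i)]
\item $\sum_Xw_Xu_X\le N+\Pi(u)$. In particular, $\Pi(u)\le\Delta(u)$.
\item $\sum_X(w_X-1)u_X+\sum_Xu_X(1-u_X)+N\,\E(Z-1)^2\le\Delta(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Numbers $y_i\in[0,1]$ satisfy $\sum_iy_i\le1+\sum_{i<j}y_iy_j$, since both sides are multilinear and the inequality holds on $\{0,1\}$-vectors. Apply this to the terms of $Z$ and use $N\,\E Z=\sum_Xw_Xu_X$ to get (i). Expanding the square gives
\[
N\,\E(Z-1)^2+\sum_Xw_Xu_X(1-\theta_Xu_X)=N-\sum_Xw_Xu_X+2\Pi(u),
\]
which implies (ii).
\end{proof}

For fixed $r$, applying (i) to the indicator of an $r$-sparse $\F\subseteq\B$ gives $|\F|\le N+O(|\F|/n)$. Thus $|\F|\le2N$.

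\subsection{Entropy tools}

We write $H$ for Shannon entropy and $h$ for the binary entropy function. Let $\Lambda=6\log n$. We have $h(q)\le\Lambda q$ for $q\ge n^{-5}$, and $h(q)\le n^{-4}$ for smaller $q$. Therefore
\begin{equation}\label{eq:h}
h(q)\le\Lambda q+n^{-4}\qquad\text{and}\qquad h(q)h(q')\le\Lambda^2qq'+n^{-4}.
\end{equation}

Let $\F$ be a random subfamily of $\B$. Let $\S$ contain each member of $\B$ with probability $p$, independently of each other and of $\F$. We call $(\S,\F\cap\S)$ the \textit{observation}, and define three kinds of random variables.
\begin{itemize}
\item $q_X$ is the conditional probability that $X\in\F\setminus\S$, given the observation.
\item $I_{XY}$ is the mutual information between the events $X\in\F$ and $Y\in\F$ under the conditional law given the observation. It vanishes if $X$ or $Y$ lies in $\S$.
\item $\eta_X$ is the entropy of the event $X\in\F$ under the conditional law given the observation restricted to $\B\setminus\{X\}$. Thus $\eta_X=h(q_X)$ when $X\notin\S$.
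\end{itemize}
Summing over ordered pairs in the second expression, put
\[
\Phi(p)=\E\sum_X\eta_X,\qquad J(p)=\E\sum_{X\ne Y}I_{XY}.
\]
Part (i) of the next lemma is the area theorem of coding theory \cite{AKB}. Part (ii) is the pinning principle of Montanari \cite{Montanari}, see also \cite{RT}. Kozma and Samotij \cite{KS} used related conditioning as a substitute for containers.

\begin{lemma}\label{lem:pin}
For distinct $X,Y\in\B$ the following hold.
\begin{enumerate}[(i)]
\item $H(\F)=\int_0^1\Phi(p)\,dp$.
\item $0\le J(p)\le-\Phi'(p)$.
\item If $q_{XY}$ is the conditional probability that $X,Y\in\F\setminus\S$, then $\bigl|\sqrt{q_{XY}}-\sqrt{q_Xq_Y}\bigr|\le\sqrt{I_{XY}}$. In particular, $q_Xq_Y\le2q_{XY}+2I_{XY}$.
\item If $p\le1/2$, then $\E[\eta_X\eta_Y]\le(1+8p)\E[h(q_X)h(q_Y)]+8p^2\,\E I_{XY}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), give the members of $\B$ independent uniform times in $[0,1]$, apply the chain rule in the order of these times, and average.

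Let $I^\circ_{XY}$ be defined like $I_{XY}$, but with the observation restricted to $\B\setminus\{X,Y\}$. Differentiating the polynomial $\Phi$ one coordinate at a time gives $-\Phi'(p)=\sum_{X\ne Y}\E I^\circ_{XY}$. Since $\E I_{XY}=(1-p)^2\E I^\circ_{XY}$, we get (ii).

Suppose that two discrete random variables have joint law $\mu$, product of marginals $\mu'$ and mutual information $I$. By Jensen's inequality, $\sum(\sqrt\mu-\sqrt{\mu'})^2\le-2\ln\sum\sqrt{\mu\mu'}\le I$. The triangle inequality in $\ell^2$ then gives
\begin{equation}\label{eq:hellinger}
\bigl|\sqrt{\E_\mu f}-\sqrt{\E_{\mu'}f}\bigr|\le\sqrt I\qquad\text{whenever }0\le f\le1.
\end{equation}
This proves (iii).

For (iv), condition on the observation outside $\{X,Y\}$. Let $b_X$ and $b_Y$ be the resulting entropies of the events $X\in\F$ and $Y\in\F$. If $Y\notin\S$, then $\eta_X=b_X$ and $\eta_Y$ has mean at most $b_Y$. The case $X\notin\S$ is symmetric. If $X,Y\in\S$, then $\eta_X$ depends only on whether $Y\in\F$, and $\eta_Y$ only on whether $X\in\F$. So $\eta_X\eta_Y$ has mean at most $b_Xb_Y$ under the product of the marginals. By \eqref{eq:hellinger}, its true mean is at most $2b_Xb_Y+2I^\circ_{XY}$. Altogether,
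\[
\E[\eta_X\eta_Y]\le(1+p^2)\E[b_Xb_Y]+2p^2\E I^\circ_{XY}
=\frac{(1+p^2)\E[h(q_X)h(q_Y)]+2p^2\E I_{XY}}{(1-p)^2},
\]
and (iv) follows.
\end{proof}

If $\F$ contains at most $s$ of the neighbors of a set $A$, these neighbors may still carry about $s\log n$ bits of entropy. The next lemma removes the logarithm: after a sparse observation, they carry only about $s$ bits.

We allow the neighborhoods to be chosen after a first round. Let $\S=\S_1\cup\S_2$, where $\S_1$ and $\S_2$ are independent samples with probabilities $p_1$ and $p_2$. Thus $1-p=(1-p_1)(1-p_2)$.

\begin{lemma}\label{lem:saturation}
Fix an integer $s\ge0$ and $c>0$. Suppose that $|\F|\le2N$ always and that $p_2\ge\log^{-5}n$. For each $A\in\B$, let $\Gamma(A)\subseteq\B$ be a family of sets adjacent to $A$, determined by $(\S_1,\F\cap\S_1)$. Put
\[
R=\E\sum_{A\in\F}\bigl(|\F\cap\Gamma(A)|-s\bigr)_+.
\]
If $R+J(p)=O(Nn^{-c})$, then
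\[
\E\sum_Ah(q_A)\Bigl(\sum_{X\in\Gamma(A)}h(q_X)-s\Bigr)_+=o(N).
\]
\end{lemma}

\begin{proof}
Let $x_m(A)$ be the sum $\sum_{X\in\Gamma(A)}q_X$ with its $m$ largest terms omitted. By \eqref{eq:h}, the term of $A$ in the statement is at most $\Lambda^2q_Ax_s(A)+O(\Lambda n^{-3})$. So it suffices to show that
\begin{equation}\label{eq:goal}
\E\sum_Aq_Ax_s(A)\le Nn^{-\Omega(1)}.
\end{equation}

If $q_Y>0$, a superscript $Y$ means that we add $Y$ to $\S_2$ and observe that $Y\in\F$. Terms with $q_Y=0$ are omitted. By Lemma~\ref{lem:pin}(iii), for $X\ne Y$,
\begin{equation}\label{eq:update}
q_Yq_X\le2q_Yq_X^Y+2I_{XY}.
\end{equation}
Let $\F^*=\F\cap(\S\setminus\S_1)$. For any nonnegative function $\psi$ of $(\S_1,\S,\F\cap\S)$ we have
\begin{equation}\label{eq:switch}
\E[q_Y\psi^Y]=\E[\mathbf 1_{Y\in\F\setminus\S}\,\psi^Y]=\frac{1-p_2}{p_2}\,\E[\mathbf 1_{Y\in\F^*}\,\psi].
\end{equation}

Define the \textit{type} of $A\in\F^*$ to be $\min\{s,|\F^*\cap\Gamma(A)|\}$, and let
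\[
K_j=\E\sum_{A\text{ of type }j}x_{s-j}(A)\qquad(0\le j\le s).
\]
The quantity $x_0(A)$ is the conditional mean of the number of unobserved members of $\F\cap\Gamma(A)$. Hence $K_s\le R$.

Now let $j<s$, $m=s-j$ and $Y\in\Gamma(A)$. Sum \eqref{eq:update} over all $X\in\Gamma(A)$ except $Y$ and the sets omitted in $x^Y_{m-1}(A)$. At most $m$ sets are left out, so
\[
q_Yx_m(A)\le2q_Yx^Y_{m-1}(A)+2\sum_{X\in\Gamma(A)\setminus\{Y\}}I_{XY}.
\]
Sum this over $Y\in\Gamma(A)$, using $\sum_{Y\in\Gamma(A)}q_Y\ge x_m(A)$, and then over all $A$ of type $j$. Once $Y$ is added, $A$ has type $j+1$, and $Y$ is one of exactly $j+1\le s$ members of $\F^*\cap\Gamma(A)$. Also, two sets have at most two common neighbors. Thus \eqref{eq:switch} gives
\[
\E\sum_{A\text{ of type }j}x_m(A)^2\le\frac{2s}{p_2}K_{j+1}+4J(p).
\]
By the Cauchy--Schwarz inequality, $K_j^2$ is at most $2N$ times the right-hand side. Downward induction shows that $K_j\le Nn^{-\Omega(1)}$ for all $j$.

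Finally, \eqref{eq:update} with $Y=A$ gives $q_Ax_s(A)\le2q_Ax_s^A(A)+2\sum_{X\in\Gamma(A)}I_{XA}$. Since $x_s\le x_{s-j}$, equation \eqref{eq:switch} bounds the left-hand side of \eqref{eq:goal} by $2p_2^{-1}\sum_jK_j+2J(p)$, as required.
\end{proof}

We can now prove the main entropy estimate. Let $d_\G(A)$ be the number of members of $\G$ adjacent to $A$. We will use the condition
\begin{equation}\label{eq:cond}
\sum_{A\in\F}\bigl(d_\G(A)-s\bigr)_+=O(|\G|)\qquad\text{for all }\G\subseteq\F.
\end{equation}
Every $r$-sparse $\F$ satisfies \eqref{eq:cond} with $s=r$. Indeed, the sets $A\in\G$ contribute at most $2r|\G|$. If $\A=\{A\in\F\setminus\G:d_\G(A)>r\}$, then $\sum_{A\in\A}d_\G(A)\le r(|\A|+|\G|)$, so the other sets contribute at most $r|\G|$.

\begin{lemma}\label{lem:main}
Fix $r,K,\alpha\ge0$ and an integer $s\ge0$. Let $\F\subseteq\B$ be a random set system that is always $r$-sparse, with $H(\F)\ge N-KN/n$. There is a $p=o(1)$ for which the following hold.
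\begin{enumerate}[(i)]
\item $H(\F)\le\Phi(p)+o(N/n)$ and $\Phi(p)=(1+o(1))N$.
\item $\E\sum_X|\eta_X-2q_X|=o(N)$.
\item If $\F$ always has at most $\alpha N$ adjacent pairs and satisfies \eqref{eq:cond}, then
\[
\E\Pi(\eta)\le(128\alpha+4s+o(1))N/n.
\]
In any case, $\E\Pi(\eta)=O(N/n)$ and $\E\Delta(\eta)=O(N/n)$.
\item If no member of $\F$ ever has more than $s$ proper supersets in $\F$, then $\E\Pi(\eta)\le(2s+o(1))N/n$. The same holds with subsets in place of supersets.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1: a differential inequality.} Let $p\le1/2$, and put
\[
M(p)=\E\sum_{X\lessdot Y}w_Xh(q_X)h(q_Y).
\]
Since $\F$ has at most $2rN$ comparable pairs, Lemma~\ref{lem:pin}(iii) gives
\begin{equation}\label{eq:pairs}
\E\sum_{X\subsetneq Y}q_Xq_Y\le4rN+2J(p).
\end{equation}
Apply Lemma~\ref{lem:pin}(iv) to each term of $\Pi(\eta)$, and bound the nonadjacent pairs using \eqref{eq:omega}, \eqref{eq:h} and \eqref{eq:pairs}. We obtain
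\begin{equation}\label{eq:PiM}
\E\Pi(\eta)\le(1+8p)\frac{2+o(1)}nM(p)+O\Bigl(\frac{\Lambda^2(N+J(p))}{n^2}+\frac{p^2J(p)}n\Bigr).
\end{equation}
The same estimates give $M(p)=O(\Lambda^2(N+J(p)))$. Hence, by Lemma~\ref{lem:chain}(i),
\begin{equation}\label{eq:diff}
\Phi(p)-N\le\E\Pi(\eta)=O\Bigl(\frac{\Lambda^2}n\bigl(N+J(p)\bigr)\Bigr).
\end{equation}

\textit{Step 2: $\Phi$ is close to $N$ well before $p=1/n$.} Let $p_0=n^{-1.1}$. By \eqref{eq:h} we have $\Phi(0)=O(\Lambda N)$, so $p_0\Phi(0)=o(N/n)$. By Lemma~\ref{lem:pin}(ii), some $p\le p_0$ satisfies $J(p)\le\Phi(0)/p_0\le Nn^{1.2}$.

For this $p$, condition on the observation. Let $\nu_A$ count the sets $X\in\F\setminus\S$ with $A\lessdot X$, and let $\lambda_A$ be its mean. Let $J_A$ be the sum of $I_{XY}$ over ordered pairs of distinct sets with $A\lessdot X$ and $A\lessdot Y$. By Lemma~\ref{lem:pin}(iii) and the triangle inequality in $\ell^2$, the mean of $\nu_A(\nu_A-1)$ is at most $(\lambda_A+\sqrt{J_A})^2$. So the conditional variance satisfies
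\[
\Var\nu_A\le\lambda_A+2\lambda_A\sqrt{J_A}+J_A.
\]
We have $\sum_A\lambda_A\le2nN$, $\sum_A\lambda_A^2\le2n^2N$ and $\E\sum_AJ_A\le J(p)$. The Cauchy--Schwarz inequality therefore gives $\E\sum_A\Var\nu_A=O(Nn^{1.6})$. Using it once more,
\[
\E\sum_{A\lessdot X}q_Aq_X=\E\sum_{A\in\F\setminus\S}\lambda_A
\le\E\sum_{A\in\F}\nu_A+\Bigl(2N\,\E\sum_A\Var\nu_A\Bigr)^{1/2}=O(Nn^{0.8}).
\]
Thus $M(p)=O(\Lambda^2Nn^{0.8})$. Now \eqref{eq:PiM} and the first inequality in \eqref{eq:diff} give $\Phi(p_0)\le\Phi(p)\le N+Nn^{-1/6}$. On the other hand, $H(\F)\le p_0\Phi(0)+\frac12\Phi(p_0)+\frac12\Phi(1/2)$. We conclude that
\begin{equation}\label{eq:flat}
N-2Nn^{-1/6}\le\Phi(1/2)\le\Phi(p_0)\le N+Nn^{-1/6}.
\end{equation}

\textit{Step 3: the choice of $p$.} Let $\tau=\log^{-4}n$ and $p\in[p_0,\tau]$. Integrate \eqref{eq:diff}, using $J\le-\Phi'$ and \eqref{eq:flat}, to get
\[
\int_0^p(\Phi(x)-N)\,dx\le p_0\Phi(0)+O\Bigl(\frac{\Lambda^2N}n\bigl(\tau+n^{-1/6}\bigr)\Bigr)=o(N/n).
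\]
As $\Phi$ is nonincreasing, $H(\F)-N\le(1-p)(\Phi(p)-N)+o(N/n)$. This first shows that $\Phi(p)\ge N-O(N/n)$, and then that (i) holds for every $p\in[p_0,\tau]$.

By \eqref{eq:flat} and Lemma~\ref{lem:pin}(ii), we may now fix $p_1\in[\tau/4,\tau/2]$ and $p\in[3\tau/4,\tau]$ with
\[
J(p_1),\,J(p)\le Nn^{-1/7}.
\]
At both of these values, \eqref{eq:diff} and Lemma~\ref{lem:chain}(ii) give
\begin{equation}\label{eq:rough}
\E\Pi(\eta)=O(\Lambda^2N/n)\qquad\text{and}\qquad\E\sum_X\eta_X(1-\eta_X)=O(\Lambda^2N/n).
\end{equation}
Moreover, \eqref{eq:PiM} becomes
\begin{equation}\label{eq:fine}
\E\Pi(\eta)\le\frac{2+o(1)}nM(p)+o(N/n).
\end{equation}

\textit{Step 4: proof of (ii).} Let $u_X=\max\{h(q_X),q_X\}$. As in \eqref{eq:h}, $u_Xu_Y\le\Lambda^2q_Xq_Y+n^{-4}$. So \eqref{eq:pairs} and Lemma~\ref{lem:chain}(i) give $\E\sum_Xu_X\le N+o(N)$. Since $\E\sum_Xh(q_X)=(1-p)\Phi(p)=(1+o(1))N$, it follows that $\E\sum_X(q_X-h(q_X))_+=o(N)$.

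For each $\delta>0$ there is a $C_\delta$ such that, for all $q\in[0,1]$,
\[
|h(q)-2q|\le\delta h(q)+C_\delta\bigl[h(q)(1-h(q))+(q-h(q))_+\bigr].
\]
Indeed, the first term suffices in a neighborhood of $1/2$. To the left of this neighborhood, $|h(q)-2q|\le h(q)$ and $1-h(q)$ is bounded away from zero. To the right of it, the bracket is bounded away from zero. Together with \eqref{eq:rough}, this shows that the sets $X\notin\S$ contribute $o(N)$ to (ii). The sets $X\in\S$ contribute $p\Phi(p)=o(N)$.

\textit{Step 5: proofs of (iii) and (iv).} Write $\S=\S_1\cup\S_2$ as in Lemma~\ref{lem:saturation}, and note that $p_2\ge p-p_1\ge\tau/4$. Let $q'_X$ be the value of $q_X$ for the observation $(\S_1,\F\cap\S_1)$. Define
\[
\U=\{X\in\B:q'_X\ge1/4\},\qquad\LL=\B\setminus(\S_1\cup\U).
\]
Under the assumptions of (iii), Lemma~\ref{lem:pin}(iii) bounds the expected number of adjacent pairs in $\U$ by
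\[
16\,\E\sum_{X\lessdot Y}q'_Xq'_Y\le(32\alpha+o(1))N.
\]
For $q\le1/4$ we have $q\le6h(q)(1-h(q))$. So \eqref{eq:rough} at $p_1$ gives $\E|\F\cap\LL|=O(\Lambda^2N/n)$.

Let $\Gamma(A)$ consist of the members of $\LL$ adjacent to $A$. Condition \eqref{eq:cond} with $\G=\F\cap\LL$ shows that $R=O(\Lambda^2N/n)$. By Lemma~\ref{lem:saturation}, the sum of $h(q_X)h(q_Y)$ over adjacent pairs meeting $\LL$ has expectation at most $s\Phi(p)+o(N)$. Pairs meeting $\S_1$ contribute nothing to $M(p)$, and $w_X\le2$. Therefore $M(p)\le(64\alpha+2s+o(1))N$, and \eqref{eq:fine} gives the first claim of (iii). The second follows from (i) and the choice $\alpha=2r$, $s=\lceil r\rceil$.

For (iv), take $\Gamma(A)=\{X\in\B:A\lessdot X\}$, so that $R=0$. By Lemma~\ref{lem:saturation}, Lemma~\ref{lem:chain}(i) and \eqref{eq:rough},
\[
M(p)\le s\,\E\sum_Aw_A\eta_A+o(N)\le(s+o(1))N.
\]
Now apply \eqref{eq:fine}. The version for subsets follows by taking complements, which preserves $\Phi$, $J$ and $\Pi$.
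\end{proof}

\subsection{Junta tools}

We use Wimmer's version of Friedgut's junta theorem for a level of the Boolean lattice. Another proof is given by Filmus \cite{Filmus}.

\begin{thm}\cite{Wimmer}\label{thm:wimmer}
For all $K,\delta>0$ there is a $C$ with the following property. Let $n/3\le\ell\le2n/3$, and let $(X,X')$ be a uniformly random pair of $\ell$-subsets of $[n]$ with $|X\triangle X'|=2$. If $f:\binom{[n]}\ell\to\{0,1\}$ satisfies $\P(f(X)\ne f(X'))\le K/n$, then there are $T\subseteq[n]$ with $|T|\le C$ and $\tilde f:2^T\to\{0,1\}$ such that $\P(f(X)\ne\tilde f(X\cap T))\le\delta$.
\end{thm}

It yields a stability version of Lemma~\ref{lem:chain}.

\begin{lemma}\label{lem:stability}
For all $K,\varepsilon>0$ there is a $C$ such that the following holds for large $n$. If $u:\B\to[0,1]$ satisfies $\Delta(u)\le KN/n$, then all but at most $\varepsilon N$ members of $\HH=\{X:u_X\ge1/2\}$ lie in one $C$-layer.
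\end{lemma}

\begin{proof}
Fix $D\ge1$ with $2K/D^2\le\varepsilon/2$. Let $W$ be the set of integers in $[n/2-D,n/2+D]$. If $|X|\notin W$, then $w_X-1\ge D^2/n$. So by Lemma~\ref{lem:chain}(ii), at most $\varepsilon N/2$ members of $\HH$ have size outside $W$. If $|X|\in W$, then $\theta_X=1$.

Let $\ell\in W$, and let $f_\ell$ be the indicator of $\HH$ on level $\ell$. Swap the elements that $\C$ adds at steps $\ell$ and $\ell+1$. The new chain is also uniformly random, and it differs from $\C$ only in that its $\ell$-set is $X'$ instead of $X$. Writing $Z'$ for its value of $Z$, we get
\[
\E(u_X-u_{X'})^2=\E(Z-Z')^2\le4\,\E(Z-1)^2\le4K/n.
\]
Also, $\E(f_\ell(X)-u_X)^2\le\E[u_X(1-u_X)]=O(1/n)$ by Lemma~\ref{lem:chain}(ii). Hence $\P(f_\ell(X)\ne f_\ell(X'))=O(1/n)$.

Apply Theorem~\ref{thm:wimmer} to each $f_\ell$ with a small $\delta$, and let $T$ be the union of the resulting sets. We obtain functions $\tilde f_\ell$ on $2^T$, with $|T|$ bounded. Call $\sigma\subseteq T$ \textit{bad} if $\tilde f_\ell(\sigma)=1$ for at least two $\ell\in W$.

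Consider the members of $\C$ with sizes in $W$. With probability $1-o(1)$ they have the same intersection with $T$. The probability that two of them lie in $\HH$ is at most $4\Pi(u)/N=o(1)$. With probability at least $1-|W|\delta$, all the approximations $\tilde f_\ell$ are correct on them. So on each level in $W$, the proportion of sets $X$ for which $X\cap T$ is bad is at most $|W|\delta+o(1)$.

Let $g(\sigma)$ be an $\ell\in W$ with $\tilde f_\ell(\sigma)=1$ if one exists, and any element of $W$ otherwise. Suppose that $X\in\HH$ has size $\ell\in W$ and $\ell\ne g(X\cap T)$. Then either $\tilde f_\ell$ is wrong at $X$, or $X\cap T$ is bad. There are at most $|W|(\delta+|W|\delta+o(1))N$ such sets, which is less than $\varepsilon N/2$ for small $\delta$.
\end{proof}

Layers also provide our lower bounds. Fix $m$ and $f:2^{[m]}\to\{0,1\}$. Let $\sigma$ be a uniformly random subset of $[m]$, and put
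\[
\A(f,\ell)=\{X\subseteq[n]:|X|=\ell+f(X\cap[m])\},\qquad\beta(f)=\E\bigl[f(\sigma)(2|\sigma|-m)\bigr].
\]
If $X\subsetneq Y$ lie in $\A(f,\ell)$, then $Y=X\cup\{i\}$ for some $i\in[m]$ whose addition changes $f$ from $0$ to $1$. For $\ell=n/2+O(1)$ and $0\le j\le m$, we have
\[
\binom{n-m}{\ell+1-j}-\binom{n-m}{\ell-j}=\frac{2N}{2^mn}\bigl(2j-m+n-2\ell-1+o(1)\bigr).
\]
Summing over the sets $\sigma$ with $f(\sigma)=1$ gives
\begin{equation}\label{eq:size}
|\A(f,\ell)|=\binom n\ell+\frac{2N}n\bigl(\beta(f)+(n-2\ell-1)\E f+o(1)\bigr).
\end{equation}

The next lemma gives the lower bound of Zhan, Lu and Zhao \cite{ZLZ} on two prescribed levels. We include a proof because we need this form, and we claim no novelty for it.

\begin{lemma}\label{lem:fork}
Fix an integer $s\ge0$ and let $\ell=n/2+O(1)$. Levels $\ell$ and $\ell+1$ contain a set system of size at least $\binom n\ell+(2s-o(1))N/n$ in which every member has at most $s$ proper supersets.
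\end{lemma}

\begin{proof}
Fix an integer $L\ge8$. Call a block of coordinates \textit{nearly full} if $\sigma$ misses at most one of its elements. For a block of size $j\ge L$, this has probability $\pi_j=(j+1)2^{-j}\le1/(2L)$. For each $j\in\{2^iL:0\le i<L^2\}$, take $\lfloor1/(L\pi_j)\rfloor$ blocks of size $j$. Let all blocks be disjoint, and list them in nondecreasing order of size. Set $f(\sigma)=1$ if a nearly full block exists and the first one is contained in $\sigma$. Set $f(\sigma)=0$ otherwise.

If $f(\sigma)=0$ and $f(\sigma\cup\{i\})=1$, then the two sets have the same first nearly full block, and $i$ is its missing element. So there is at most one such $i$.

The probabilities $\pi_j$ of all the blocks add up to at least $L/2$, so a nearly full block exists with probability at least $1-e^{-L/2}$. Condition on the first one being $B$, of size $j$. Then $f=1$ with probability $1/(j+1)$, and in particular $\E f\le1/L$. When $f=1$, the block $B$ contributes $j$ to $2|\sigma|-m$, and each later block contributes $0$ on average. An earlier block of size $j'$ contributes on average
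\[
-\frac{j'(j'-1)2^{-j'}}{1-\pi_{j'}}\ge-2j'\pi_{j'}.
\]
The earlier blocks together therefore contribute at least $-\frac2L(j+j/2+\cdots)=-4j/L$. Hence
\[
\beta(f)\ge(1-e^{-L/2})\,\frac L{L+1}\Bigl(1-\frac4L\Bigr).
\]

Let $f_s$ be the maximum of $s$ copies of $f$ on disjoint coordinates, with $f_0=0$. Then $\E f_s\le s/L$ and $\beta(f_s)=s(1-\E f)^{s-1}\beta(f)$. Every member of $\A(f_s,\ell)$ has at most $s$ proper supersets in it. Since $L$ is arbitrary, \eqref{eq:size} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The $k-1$ middle levels are $P$-free, so $\log\forb(n,P)\ge\Sigma(n,k-1)=(k-1)N-O(N/n)$.

For the upper bound, fix $r$ and let $\F$ be a uniformly random $r$-sparse subfamily of $\B$. All subfamilies of a middle level are $r$-sparse, so $H(\F)\ge N$. By Lemma~\ref{lem:main} and Lemma~\ref{lem:chain}(i),
\begin{equation}\label{eq:count}
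H(\F)\le\Phi(p)+o(N/n)\le N+\E\Pi(\eta)+o(N/n)=N+O(N/n).
\end{equation}
Thus $\B$ has $2^{N+O(N/n)}$ subfamilies that are $r$-sparse. By Lemma~\ref{lem:split}, a $P$-free set system is the union of $k-1$ of these, with $r=2|P|$, and a subfamily of $2^{[n]}\setminus\B$. The theorem follows.\qed

\medskip
We record a consequence for later use.

\begin{cor}\label{cor:parts}
Fix $r$ and $K$. Let $\F\subseteq2^{[n]}$ be random with $H(\F)\ge(k-1-K/n)N$, and let $\F\cap\B$ be partitioned into $r$-sparse parts $\F_1,\dots,\F_{k-1}$. Then $H(\F_i)\ge N-O(N/n)$ for each $i$, so Lemma~\ref{lem:main} applies to every part.
\end{cor}

\begin{proof}
We have $H(\F)\le\sum_iH(\F_i)+o(N/n)$, and each $H(\F_i)$ is at most $N+O(N/n)$ by \eqref{eq:count}.
\end{proof}

We write $\eta^{(i)}$ and $q^{(i)}$ for the variables that Lemma~\ref{lem:main} associates with $\F_i$.

\section{Proof of Theorem~\ref{thm:baton}}\label{sec:baton}

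Since $\La(n,P)\le\log\forb(n,P)$, it suffices to bound the former from below and the latter from above. Let $\M$ be the union of $k-1$ middle levels, so that $|\M|=\Sigma(n,k-1)$.

For $k=2$, the lower bound is Lemma~\ref{lem:fork} with $s=b-1$. For $k\ge3$, replace the top level of $\M$ with the set system from Lemma~\ref{lem:fork} for $s=b-1$. Replace the bottom level with the dual construction for $s=a-1$, obtained by taking complements. In the resulting set system, members of the new top part have fewer than $b$ proper supersets, and members of the new bottom part have fewer than $a$ proper subsets. The $k-2$ inner elements of a copy of $P$ would therefore form a chain in the other $k-3$ levels, which is impossible. This proves the lower bound.

For the upper bound, let $\F$ be a uniformly random $P$-free set system. Let $\F_1$ consist of the members of $\F\cap\B$ with fewer than $b$ proper supersets in $\F$. If $k=2$, this is all of $\F\cap\B$. If $k\ge3$, let $\F_2$ consist of the remaining members with fewer than $a$ proper subsets in $\F$. What is left has no chain of $k-2$ sets, so it splits into $k-3$ antichains $\F_3,\dots,\F_{k-1}$.

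By Corollary~\ref{cor:parts}, we may apply Lemma~\ref{lem:main}(iv) to these parts with $s=b-1,a-1,0,\dots,0$, respectively. Put $y_X=\sum_i\E\eta^{(i)}_X$. Together with Lemma~\ref{lem:main}(i) and Lemma~\ref{lem:chain}(i), this gives
\begin{equation}\label{eq:baton}
H(\F)\le(k-1)N+\bigl(2(a+b-2)+o(1)\bigr)\frac Nn-\sum_X(w_X-1)y_X.
\end{equation}

It remains to show that the last sum accounts for the difference between $(k-1)N$ and $|\M|$. Deleting a set preserves $P$-freeness, so $\sum_i\E q^{(i)}_X\le\P(X\in\F)\le1/2$. By Lemma~\ref{lem:main}(ii), the numbers $z_X=\min\{y_X,1\}$ therefore satisfy $\sum_X(y_X-z_X)=o(N)$. By Lemma~\ref{lem:main}(i), $\sum_Xz_X=|\M|+o(N)$.

Let $w^*=\max_{X\in\M}w_X=1+O(1/n)$. Then $w_X\ge w^*$ outside $\M$, and $\sum_{X\in\M}w_X=(k-1)N$. Hence
\begin{align}
\sum_X(w_X-1)y_X&\ge(w^*-1)\sum_Xz_X+\sum_X(w_X-w^*)z_X\notag\\
&\ge(k-1)N-|\M|+\sum_{X\notin\M}(w_X-w^*)z_X-o(N/n).\label{eq:penalty}
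\end{align}
The last sum is nonnegative. Substituting \eqref{eq:penalty} into \eqref{eq:baton} completes the proof.\qed

\section{Proofs of Theorems~\ref{thm:structure} and~\ref{thm:flat}}\label{sec:structure}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Consider any class of at least $\frac13\,2^{(k-1-K/n)N}$ $P$-free set systems, and let $\F$ be a uniformly random member. Partition $\F\cap\B$ as in Lemma~\ref{lem:split}, and apply Corollary~\ref{cor:parts}. The constants below depend only on $P$, $K$ and $\varepsilon$.

The expected number of observed members of $\F_i$ is at most $2pN=o(N)$. So parts (i) and (ii) of Lemma~\ref{lem:main} give $\E|\F_i|=N/2+o(N)$, and thus
\begin{equation}\label{eq:mean}
\E|\F|=(k-1)N/2+o(N).
\end{equation}
Let $\HH_i=\{X:\eta^{(i)}_X\ge1/2\}$. For an unobserved set, membership in $\HH_i$ is determined by the observation. By Lemma~\ref{lem:main} and Lemma~\ref{lem:chain}(ii),
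\[
\E|\F_i\setminus\HH_i|\le\E\sum_{X\notin\HH_i}q^{(i)}_X+o(N)\le\E\sum_X\eta^{(i)}_X\bigl(1-\eta^{(i)}_X\bigr)+o(N)=o(N).
\]
Also, $\E\Delta(\eta^{(i)})=O(N/n)$ and $\Delta\ge0$. By Markov's inequality, some outcome satisfies $\Delta(\eta^{(i)})=O(N/n)$ and $|\F_i\setminus\HH_i|=o(N)$ for all $i$ simultaneously. Apply Lemma~\ref{lem:stability} with $\varepsilon/k$ to each $\eta^{(i)}$. We find a constant $C=C(P,K,\varepsilon)$ such that some member of our class has all but $\varepsilon N$ of its sets in $k-1$ $C$-layers.

A set system that is not $(\varepsilon,C)$-structured is too small, is too large, or is not nearly covered by $k-1$ $C$-layers. By \eqref{eq:mean} and the previous paragraph, each of these three classes contains fewer than $\frac13\,2^{(k-1-K/n)N}$ $P$-free set systems. This proves the first assertion. The second follows by taking $K$ large and using Theorem~\ref{thm:main}.
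\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
For (i), we use the notation of Section~\ref{sec:baton}. Comparing \eqref{eq:baton} and \eqref{eq:penalty} with the lower bound on $H(\F)$ shows that $\sum_{X\notin\M}(w_X-w^*)z_X=o(N/n)$. When $n+k$ is even, $w_X-w^*\ge1/n$ for all $X\notin\M$. Thus $\sum_{X\notin\M}y_X=o(N)$, and Lemma~\ref{lem:main}(ii) gives $\E|\F\setminus\M|=o(N)$. Markov's inequality finishes the proof of (i).

For (ii), let $f(\sigma)=1$ exactly when $|\sigma|>m/2$. Then $\beta(f)=\E(2|\sigma|-m)_+$ tends to infinity with $m$. By \eqref{eq:size}, we can fix $m$ so that $|\A(f,\lfloor n/2\rfloor)|\ge N+700N/n$ for all large $n$. Comparable members of this layer agree outside $[m]$, so the components of its comparability graph have at most $2^m$ members. Hence every zigzag $P$ with $t>2^m$ elements satisfies
\begin{equation}\label{eq:zigzag}
\log\forb(n,P)\ge N+700N/n.
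\end{equation}

Let $\F\subseteq\B$ be $P$-free. It is $2t$-sparse by Lemma~\ref{lem:split}, and we claim that it satisfies \eqref{eq:cond} with $s=2$. Given $\G\subseteq\F$, let $\A=\{A\in\F\setminus\G:d_\G(A)\ge3\}$. Every $A\in\A$ has two adjacent supersets or two adjacent subsets in $\G$.

For each $A$ of the first kind, join two such supersets by an edge. Since $A$ is their intersection, we get a simple graph on $\G$. A path with $t$ edges in this graph would give a zigzag with $2t+1$ elements in $\F$, which contains $P$. So the graph has at most $t|\G|$ edges. The second kind is symmetric, and therefore $|\A|\le2t|\G|$. Sparsity of $\A\cup\G$ now bounds the sum in \eqref{eq:cond} by $4t(2t+1)|\G|$, proving the claim.

Let $\varepsilon=1/(4t(2t+1))$. Suppose that the family $\G$ of members of $\F$ outside some level has size at most $\varepsilon N$. Every adjacent pair in $\F$ meets $\G$, so the number of such pairs is at most
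\[
\sum_{A\in\F}d_\G(A)\le2|\F|+N\le5N.
\]
Choose $\F$ uniformly at random among the $P$-free subfamilies of $\B$ that have at most $\varepsilon N$ members outside some level. Then $H(\F)\ge N$. Apply Lemma~\ref{lem:main}(iii) with $\alpha=5$ and $s=2$. As in \eqref{eq:count},
\[
H(\F)\le N+(648+o(1))N/n.
\]
The sets outside $\B$ multiply the count by at most $2^{o(N/n)}$. By \eqref{eq:zigzag}, at most a $2^{-50N/n}$ proportion of the $P$-free set systems have at most $\varepsilon N$ members outside some level.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS} J.~Ai, M.~Liu and Z.~Song. Forbidden graded posets in middle levels: supersaturation, enumeration and randomness. arXiv:2610.28413, 2026.

\bibitem{AKB} A.~Ashikhmin, G.~Kramer and S.~ten Brink. Extrinsic information transfer functions: model and erasure channel properties. \emph{IEEE Trans. Inform. Theory}, 50, 2004.

\bibitem{BGW} J.~Balogh, R.~I. Garcia and M.~C. Wigal. On the number of $P$-free set systems for tree posets $P$. \emph{Order}, 2025.

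\bibitem{Bukh} B.~Bukh. Set families with a forbidden subposet. \emph{Electron. J. Combin.}, 16:R142, 2009.

\bibitem{DK} A.~De Bonis and G.~O.~H. Katona. Largest families without an $r$-fork. \emph{Order}, 24, 2007.

\bibitem{EKR} P.~Erd\H{o}s, D.~J. Kleitman and B.~L. Rothschild. Asymptotic enumeration of $K_n$-free graphs. In \emph{Colloquio Internazionale sulle Teorie Combinatorie (Rome, 1973)}, 1976.

\bibitem{Filmus} Y.~Filmus. An orthogonal basis for functions over a slice of the Boolean hypercube. \emph{Electron. J. Combin.}, 23, 2016.

\bibitem{GNPV} D.~Gerbner, D.~T. Nagy, B.~Patk\'os and M.~Vizer. Supersaturation, counting, and randomness in forbidden subposet problems. \emph{Electron. J. Combin.}, 28, 2021.

\bibitem{GL} J.~R. Griggs and L.~Lu. On families of subsets with a forbidden subposet. \emph{Combin. Probab. Comput.}, 18, 2009.

\bibitem{JLSY} T.~Jiang, S.~Longbrake, S.~Spiro and L.~Yepremyan. Tree posets: supersaturation, enumeration, and randomness. arXiv:2406.11999, 2024.

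\bibitem{JLY} T.~Jiang, S.~Longbrake and L.~Yepremyan. On the number of families avoiding a subposet. Preprint, 2026.

\bibitem{Kahn} J.~Kahn. Entropy, independent sets and antichains: a new approach to Dedekind's problem. \emph{Proc. Amer. Math. Soc.}, 130, 2002.

\bibitem{KT} G.~O.~H. Katona and T.~G. Tarj\'an. Extremal problems with excluded subgraphs in the $n$-cube. \emph{Lecture Notes in Math.}, 1018:84--93, 1983.

\bibitem{KM} D.~Kleitman and G.~Markowsky. On Dedekind's problem: the number of isotone Boolean functions. II. \emph{Trans. Amer. Math. Soc.}, 213, 1975.

\bibitem{Korshunov} A.~D. Korshunov. The number of monotone Boolean functions. \emph{Problemy Kibernet.}, 38, 1981.

\bibitem{KS} G.~Kozma and W.~Samotij. Lower tails via relative entropy. \emph{Ann. Probab.}, 51, 2023.

\bibitem{Montanari} A.~Montanari. Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.}, 19, 2008.

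\bibitem{RT} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{Proc. ACM--SIAM Symposium on Discrete Algorithms}, 2012.

\bibitem{Wimmer} K.~Wimmer. Low influence functions over slices of the Boolean hypercube depend on few coordinates. In \emph{Proc. IEEE Conference on Computational Complexity}, 2014.

\bibitem{ZLZ} Y.~Zhan, M.~Lu and X.~Zhao. The second-order term for the largest $r$-fork-free families. arXiv:2609.30336, 2026.

\end{thebibliography}

\end{document}
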